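\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ok}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sc}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\Gt}{\widetilde G}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Mt}{\widetilde M}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\trc}{\mathsf t}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
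\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[The metaplectic Hecke algebra correspondences]
{A short proof of the Hecke algebra correspondences\\ for the metaplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan--Savin and Takeda--Wood matched the Bernstein components of the two Weil
representations of a metaplectic group with the Iwahori components of two odd
orthogonal groups. We prove their theorem by one argument that covers both
components and every residual characteristic. The isomorphism of Hecke algebras
sends the characteristic function of a double coset to a truncated matrix
coefficient of the Weil representation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a nonarchimedean local field whose characteristic is not $2$, and let
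$W$ be a symplectic space over $k$ of dimension $2n\ge 2$. A non-trivial additive
character $\psi$ determines the even and odd Weil representations
$\omega_\psi^\pm$ of the metaplectic double cover $\Gt$ of $G=\Sp(W)$. Write
$\GG_\psi^\pm$ for their Bernstein components. Let $V^\pm$ be the two quadratic
spaces of dimension $2n+1$ and discriminant $1$, labelled so that $\SO(V^+)$ is
split, and write $\Sc_0^\pm$ for the component of the trivial representation of
$\SO(V^\pm)$.

For each sign $\epsilon$, the categories $\GG_\psi^\epsilon$ and $\Sc_0^\epsilon$
are equivalent. Gan and Savin \cite{GS} proved this in odd residual
characteristic. After work of Wood \cite{Wo} over $\mathbb Q_2$, Takeda and Wood
\cite{TW} proved it in general, in the following precise form. The component
$\GG_\psi^\epsilon$ has a type $(\Kt,\tau)$, with
$\tau\subset\omega_\psi^\epsilon$, whose Hecke algebra $H_\psi^\epsilon$ is
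isomorphic as a Hilbert algebra to the Iwahori--Hecke algebra $H^\epsilon$ of
$\SO(V^\epsilon)$. The resulting equivalence respects temperedness,
square-integrability and Plancherel measure.

The proof in \cite{TW} treats the two signs separately. It starts from the
calculation of minimal types by Savin and Wood \cite{SW}, finds and normalizes the
generators by decomposing induced representations of parahoric subgroups, and then
identifies Hecke modules with subspaces of Jacquet modules. Heiermann and Wu
\cite{HW} have recovered the equivalence of categories from a description of all
Bernstein components of $\Gt$. Their method uses intertwining operators,
$\mu$-functions and results of M\oe glin on the Howe correspondence.

We prove the full theorem without these ingredients. If $P$ is the orthogonal
projection onto $\tau$, the isomorphism $H^\epsilon\to H_\psi^\epsilon$ sends the
standard basis element $U_w$ to the function
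\[
  T_w(g)=\begin{cases}P\,\omega_\psi(g)|_\tau&\text{if }g\in\Kt w\Kt,\\
                      0&\text{otherwise.}\end{cases}
\]
The proof has three steps.

\begin{enumerate}
\item[\S1.] We define $\tau$ by invariance under a lattice in the Heisenberg group.
One observation about transvections shows that $\tau$ is irreducible, that it
occurs once in $\omega_\psi^\epsilon$, and that the $T_w$ are the only possible
intertwiners up to scalars.

\item[\S2.] The eigenvalue of $T_w$ on the Weil representation is $\|T_w\|^2$,
which is a quotient of two indices. This forces the quadratic and braid relations.

\item[\S3.] Since $H^\epsilon$ has no non-trivial central idempotent, the
representation compactly induced from $\tau$ lies in a single Bernstein component.
An averaging argument shows that it generates this component.
\end{enumerate}

We take as known the Schr\"odinger model, the structure of parahoric subgroups, the
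Iwahori--Hecke algebras of $\SO(V^\pm)$, the Bernstein decomposition and the
abstract Plancherel theorem. The statements needed are recalled where they are
used.

\section*{Acknowledgements}

Several ideas below are borrowed. The types are those of \cite{GS,SW,TW}. Lemma
\ref{L:cosets} is essentially \cite[Prop.~1]{GS}, and Lemma \ref{L:transfer} is due
to Bushnell, Henniart and Kutzko \cite{BHK} for linear groups; we include proofs of
both. Testing the braid relations on the Weil representation is an idea taken from
\cite{TW}. The function $F_A$ of \S\ref{S:types} is the classical Fourier--Wigner
transform, and the way we bound its support is in the spirit of Howe's lattice
model arguments \cite[Ch.~5]{MVW}. Matrix coefficients of $\omega_\psi$ truncated
to compact subgroups were used as idempotents by Hiraga and Ikeda \cite{HI} and by
Su \cite{Su}. The averaging in Lemma \ref{L:occurs} adapts the proof of Jacquet's
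lemma.

\section{Preliminaries}

Let $\Ok$ be the ring of integers of $k$, let $\varpi$ be a uniformizer, and put
$q=|\Ok/\varpi\Ok|$. The Weil representation depends on $\psi$ and on the
symplectic form only through $\psi(\la\cdot,\cdot\ra)$. After rescaling both, we
may therefore assume that $\psi$ is trivial on $\Ok$ but not on $\varpi^{-1}\Ok$.

We fix the sign $\epsilon$. Put $\delta=0$ if $\epsilon=+$ and $\delta=1$ if
$\epsilon=-$, and put $m=n-\delta$.

\subsection{The symplectic group}

Choose a polarization $W=X\oplus Y$ and bases $\e_1,\dots,\e_n$ of $X$ and
$\f_1,\dots,\f_n$ of $Y$ that are dual under $\la\cdot,\cdot\ra$. Write
$W=W_\circ\oplus W'$, where $W_\circ$ is spanned by the $\e_i,\f_i$ with
$i\le\delta$, and $W'$ by the others.

The affine Weyl group $\Omega_a$ consists of the monomial matrices in $G$, modulo
diagonal matrices with unit entries. We use one letter for an element of $\Omega_a$
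and for its representatives in $G$ and $\Gt$. The group $\Omega_a$ acts on the
apartment $\R^n$, whose walls are given by $x_i\pm x_j\in\Z$ ($i\ne j$) and
$2x_i\in\Z$. The chamber
\[
  C:\quad \tfrac12>x_1>\dots>x_n>0
\]
determines a length function $\ell$ and simple reflections $s_0,\dots,s_n$,
numbered as usual, with $s_0$ the reflection in $x_1=\frac12$.

Let $\Omega'\subseteq\Omega_a$ be the affine Weyl group of $\Sp(W')$. It is a
Coxeter group of affine type C$_m$. Its simple reflections are $r_i=s_{i+\delta}$,
for $1\le i\le m$, and the reflection $r_0$ in $x_{1+\delta}=\frac12$, which is
represented by
\[
  \e_{1+\delta}\mapsto\varpi\f_{1+\delta},\qquad
  \f_{1+\delta}\mapsto-\varpi^{-1}\e_{1+\delta}.
\]
When $m=0$, the group $\Omega'$ is trivial and statements about the $r_i$ are void.

\subsection{Open compact subgroups}

Let $\LL_i$ be the lattice with basis
$\e_1,\dots,\e_n$, $\varpi\f_1,\dots,\varpi\f_i$, $\f_{i+1},\dots,\f_n$, and put
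$\LL=\LL_\delta$. For a lattice $\Lambda$, write
$\Lambda^\vee=\{v:\la v,\Lambda\ra\subseteq\Ok\}$. Then $\LL^\vee$ has the basis
$\varpi^{-\delta}\e_1,\e_2,\dots,\e_n,\f_1,\dots,\f_n$, and
\[
  \LL^\vee\supseteq\LL=\LL_\delta\supseteq\dots\supseteq\LL_n\supseteq\varpi\LL^\vee.
\]
Let $K\subset G$ be the stabilizer of this chain. It contains every $g\in G$ with
$(g-1)\LL\subseteq\varpi\LL^\vee$. In particular, the transvections
$u_{\lambda,c}(v)=v+c\la\lambda,v\ra\lambda$ satisfy
\begin{equation}\label{E:transvection}
  u_{\lambda,c}\in K\qquad\text{for }\lambda\in\LL^\vee,\ c\in\varpi\Ok.
\end{equation}

We recall some facts from \cite{IM,Ti}. If $I$ is the Iwahori subgroup of $C$, then
$G=\bigsqcup_{w\in\Omega_a}IwI$, $[IwI:I]=q^{\ell(w)}$, and $IvIwI=IvwI$ whenever
$\ell(vw)=\ell(v)+\ell(w)$. The group $K$ is the fixer of a facet $C'$ of the
building. For $\delta=0$ we have $K=I$ and $C'=C$. For $\delta=1$ we have
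$K=I\cup Is_0I$, and $C'$ is the face of $C$ in the wall $x_1=\frac12$. In both
cases $C'$ is the fundamental chamber for $\Omega'$ acting on the affine span of
$C'$.

\begin{Lem}\label{L:cosets}
The double cosets $KwK$, $w\in\Omega'$, are distinct. Moreover:
\begin{enumerate}
\item $[KwK:K]=q^{\ell(w)}$, with $\ell(r_0)=1+2\delta$ and $\ell(r_i)=1$ for $i>0$;
\item $KwK=Kr_{i_1}K\cdots Kr_{i_l}K$ if $w=r_{i_1}\cdots r_{i_l}$ is reduced in
$\Omega'$;
\item the only elements of $\Omega'$ in $Kr_iKr_iK$ are among $1$ and $r_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both $K$ and $r_i$ fix the $i$th face of $C'$, whose fixer in $\Omega'$ is
$\{1,r_i\}$. This gives (3). The rest needs proof only for $\delta=1$. An element
$w\in\Omega'$ then commutes with $s_0$ and preserves each side of the wall
$x_1=\frac12$. Hence $\ell(s_0w)=\ell(w)+1$, and
\[
  KwI=IwI\sqcup Is_0wI=IwK=KwK.
\]
So the double cosets are distinct and have the stated indices.

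The wall $x_1=\frac12$ does not separate $C$ from $wC$, so $\ell(w)$ counts the
walls that separate $C'$ from $wC'$. These cut out walls of $\Omega'$ on the
hyperplane $x_1=\frac12$. A wall $x_i=c$ with $c\in\frac12+\Z$ is cut out three
times, since it also comes from $x_i\pm x_1=c\pm\frac12$. Every other wall is cut
out once. Thus $\ell(w)$ counts the separating walls of $\Omega'$ with
$\Omega'$-invariant multiplicities. This gives the values $\ell(r_i)$ and shows
that $\ell$ is additive along reduced words in $\Omega'$. Finally,
$KvKwK=KvIwK=KvwK$ for $v,w\in\Omega'$ whose lengths add, which gives (2).
\end{proof}

\subsection{The Weil representation}

The following is standard; see \cite{We} or \cite[Ch.~2]{MVW}. On the Schwartz
space $S=S(Y)$, with its $L^2$ inner product, the unitary operators
\[
  \rho(x+y)\phi(u)=\psi(\la 2u+y,x\ra)\,\phi(u+y)\qquad(x\in X,\ y\in Y)
\]
satisfy $\rho(v)\rho(v')=\psi(\la v,v'\ra)\rho(v+v')$. They act irreducibly, and
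only scalars commute with them. The Weil representation $\omega=\omega_\psi$ is a
smooth, genuine, unitary representation of $\Gt$ on $S$ such that
\[
  \omega(g)\rho(v)\omega(g)^{-1}=\rho(gv).
\]
It commutes with the involution $\iota\phi(u)=\phi(-u)$, whose eigenspaces are the
irreducible representations $\omega^\pm$.

A tilde denotes inverse image in $\Gt$. Unipotent radicals are viewed in $\Gt$
through their canonical splittings. We say that an operator on $S$ commutes with
$g\in G$ if it commutes with the action of a lift of $g$.

\subsection{The minimal types and their intertwining}\label{S:types}

If a lattice $\Lambda$ is contained in $\Lambda^\vee$, then $\rho$ restricts to a
representation of the compact group $\Lambda$. The average $P_\Lambda$ of $\rho$
over $\Lambda$ is the orthogonal projection onto the fixed vectors. It commutes
with $\iota$, and $\omega(g)P_\Lambda\omega(g)^{-1}=P_{g\Lambda}$. Define
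\[
  P=\tfrac12(1+\epsilon\iota)P_\LL,\qquad \tau=PS,\qquad d=\dim\tau.
\]
Since $P$ commutes with $K$, the space $\tau$ is a representation of $\Kt$.

By the formula for $\rho$, the space $P_\LL S$ consists of the functions on
$\frac12(\LL_0\cap Y)/(\LL\cap Y)$. For $\delta=0$ these are all even, and
$d=|2|^{-n}$. For $\delta=1$, counting the odd ones gives
$d=\frac12(q-1)|2|^{-n}$.

For an operator $A$ of finite rank on $S$, put
\[
  F_A(v)=\tr(A\rho(v))\qquad(v\in W).
\]
The function $F_A$ determines $A$, by the Jacobson density theorem applied to the
span of the $\rho(v)$. If $A$ commutes with $g$, then $F_A(gv)=F_A(v)$. Also,
\begin{equation}\label{E:shift}
\begin{aligned}
  F_{A\rho(\lambda)}(v)&=\psi(\la\lambda,v\ra)\,F_A(v+\lambda),\\
  F_{\rho(\lambda)A}(v)&=\psi(\la\lambda,v\ra)^{-1}F_A(v+\lambda).
\end{aligned}
\end{equation}

\begin{Lem}\label{L:key}
Let $\lambda\in W$. Suppose that $A$ commutes with $u_{\lambda,c}$ for all
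$c\in\varpi\Ok$, and that one of the equations $A\rho(\lambda)=A$ and
$\rho(\lambda)A=A$ holds. Then $F_A(v)=0$ whenever $\psi(\la\lambda,v\ra)\ne1$, and
both equations hold.
\end{Lem}

\begin{proof}
If $\psi(\la\lambda,v\ra)\neq1$, then $c=\la\lambda,v\ra^{-1}$ lies in $\varpi\Ok$
and $u_{\lambda,c}(v)=v+\lambda$. Hence $F_A(v+\lambda)=F_A(v)$, and
\eqref{E:shift} forces both values to be $0$. The two right sides of
\eqref{E:shift} now agree for every $v$, so $A\rho(\lambda)=\rho(\lambda)A$.
\end{proof}

For example, taking $A=P$ and using \eqref{E:transvection}, we find that
\begin{equation}\label{E:FP}
  F_P=0\ \text{ outside }\LL^\vee,\qquad\text{while}\qquad F_P=d\ \text{ on }\LL.
\end{equation}

For $w\in\Omega_a$, let $E_w$ be the space of operators $A=P_\LL AP_{w\LL}$ that
commute with $K\cap wKw^{-1}$. Let $E_w^\pm$ be the subspace on which
$\iota A=A\iota=\pm A$.

\begin{Prop}\label{P:intertwining}
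\leavevmode
\begin{enumerate}
\item We have $\dim E_w^\epsilon\le1$, and $E_w^\epsilon=0$ unless $w\in K\Omega'$.
\item The inclusion $j$ spans $\Hom_{\Kt}(\tau,\omega^\epsilon)$. In particular,
$\tau$ is irreducible.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $A\in E_w$ and put $\MM=\LL^\vee\cap w\LL^\vee$. By \eqref{E:transvection},
Lemma \ref{L:key} applies to every $\lambda\in\MM$ that lies in $\LL$ or in $w\LL$.
By \eqref{E:shift}, the value $F_A(v)$ determines $F_A$ on $v+\LL+w\LL$. Since $w$
is monomial, $\MM$ is spanned by coordinate vectors, that is, by multiples of the
$\e_i$ and $\f_i$. There are two cases.

(a) \emph{Every coordinate vector in $\MM$ lies in $\LL$ or in $w\LL$.} Then $F_A$
is supported on $\MM^\vee=\LL+w\LL$, so it is determined by $F_A(0)$. Hence
$\dim E_w\le1$.

(b) \emph{For some coordinate vector $b$, both $b$ and $w^{-1}b$ lie in
$\LL^\vee\smallsetminus\LL$.} Then $\delta=1$, and each of $b$ and $w^{-1}b$ is a
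unit multiple of $\varpi^{-1}\e_1$ or of $\f_1$. These last two vectors form a
basis of $\Lambda_\circ=\LL^\vee\cap W_\circ$. Being monomial and symplectic, $w$
must preserve $\Lambda_\circ$. So $w\in\SL(\Lambda_\circ)\,\Omega'\subseteq
K\Omega'$, and $\SL(\Lambda_\circ)\subseteq K\cap wKw^{-1}$. By Lemma \ref{L:key},
$F_A$ is supported on
\[
  (\LL\cap w\LL)^\vee=\Lambda_\circ+\LL+w\LL.
\]
Now $\varpi\Lambda_\circ\subseteq\LL$, and $\SL(\Lambda_\circ)$ is transitive on
$\Lambda_\circ\smallsetminus\varpi\Lambda_\circ$. Thus $F_A(0)$ and $F_A(\f_1)$
determine $F_A$, and $\dim E_w\le2$.

In either case $E_w^+$ contains $(1+\iota)P_\LL P_{w\LL}$. This operator is
non-zero, because the characteristic functions of $\LL\cap Y$ and $w\LL\cap Y$ are
even, are fixed by $\LL$ and $w\LL$ respectively, and are not orthogonal. So
$\dim E_w^-\le\dim E_w-1$, which proves (1) for $\epsilon=-$. For $\epsilon=+$ only
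case (a) occurs, and $\Omega'=\Omega_a$.

For (2), let $a\in\Hom_{\Kt}(\tau,\omega^\epsilon)$. The operator $A=aP$ commutes
with $K$, and $A\rho(\lambda)=A$ for $\lambda\in\LL$. By Lemma \ref{L:key}, also
$\rho(\lambda)A=A$. Hence $A$ lies in $E_1^\epsilon=\C P$.
\end{proof}

\subsection{Spherical Hecke algebras}\label{S:Hecke}

Let $\Gamma$ be $\Gt$ or $\SO(V^\pm)$, and let $\sigma$ be an irreducible unitary
representation of an open compact subgroup $J$. The algebra
$H=\HH(\Gamma,\sigma)=\End_\Gamma(\ind_J^\Gamma\sigma)$ consists of the compactly
supported functions $f:\Gamma\to\End(\sigma)$ with
$f(hgh')=\sigma(h)f(g)\sigma(h')$ for $h,h'\in J$. We form convolutions using
$\vol(J)=1$. For a smooth representation $\pi$, the space $\Hom_J(\sigma,\pi)$ is a
right $H$-module under
\[
  a\cdot f=\int_\Gamma\pi(g)^{-1}\,a\,f(g)\,dg.
\]
This gives a bijection between the irreducible $\pi$ that contain $\sigma$ and the
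simple $H$-modules; see \cite[\S2]{BK}. The Hilbert algebra structure of $H$ is
given by
\begin{gather*}
  f^*(g)=f(g^{-1})^*,\qquad \trc(f)=\frac{\tr f(1)}{\dim\sigma},\\
  \|f\|^2=\trc(f^*f)=\frac1{\dim\sigma}\int_\Gamma\tr\bigl(f(g)^*f(g)\bigr)\,dg.
\end{gather*}
An isomorphism of Hilbert algebras is an algebra isomorphism that respects $*$ and
$\trc$.

\begin{Lem}\label{L:transfer}
Let $\HH(\Gamma_1,\sigma_1)\cong\HH(\Gamma_2,\sigma_2)$ be an isomorphism of
Hilbert algebras. The induced bijection between irreducible representations
containing $\sigma_1$ and $\sigma_2$ preserves temperedness and
square-integrability. It also preserves Plancherel measures and formal degrees,
when these are computed for the Haar measures with $\vol(J_i)=\dim\sigma_i$.
\end{Lem}

\begin{proof}
We express each notion in terms of $(H,*,\trc)$. Choose a unit vector $\phi$ in
$\sigma$, and put $f^\natural(g)=(\dim\sigma)(f(g^{-1})\phi,\phi)$ and
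$e=1^\natural$. By Schur orthogonality, $f\mapsto f^\natural$ is a
$*$-anti-isomorphism of $H$ onto $eC_c^\infty(\Gamma)e$ with
$f^\natural(1)=(\dim\sigma)\trc(f)$, and $a\mapsto a\phi$ identifies the module
$\Hom_J(\sigma,\pi)$ with the image of $\pi(e)$.

The closure of $eC_c^\infty(\Gamma)e$ in the reduced $C^*$-algebra is
$\mathcal C=eC_r^*(\Gamma)e$. It acts faithfully on $eL^2(\Gamma)e$, because
$x(\varphi)=x(e)*\varphi$ for $x\in\mathcal C$ and $\varphi\in C_c^\infty(\Gamma)$.
As $eL^2(\Gamma)e$ is the Hilbert space completion of $H$, the algebra $\mathcal C$
depends only on $(H,*,\trc)$.

The irreducible tempered representations are the irreducible representations of
$C^*_r(\Gamma)$; see \cite{CHH}. Since $\mathcal C$ is a corner of this algebra,
taking the image of $\pi(e)$ maps those with $\pi(e)\neq0$ homeomorphically onto
the dual of $\mathcal C$ \cite[\S5.5]{Mu}. These images are finite-dimensional, by
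admissibility. So $\pi$ is tempered exactly when its module extends to a
$*$-representation of $\mathcal C$.

Let $\mu$ be the Plancherel measure for $\vol(J)=\dim\sigma$; the one for
$\vol(J)=1$ is then $(\dim\sigma)\mu$. The Plancherel formula for $f^\natural$
reads
\[
  \trc(f)=\int\tr\bigl(f\mid\Hom_J(\sigma,\pi)\bigr)\,d\mu(\pi).
\]
A finite trace on a separable type I $C^*$-algebra has only one decomposition into
irreducible characters \cite[\S8.8]{Di}. Hence $\trc$ determines $\mu$ on the dual
of $\mathcal C$. Finally, the square-integrable representations are the atoms of
$\mu$, and their masses are their formal degrees \cite[\S18.8]{Di}.
\end{proof}

\section{Hecke algebra isomorphisms}

\subsection{Hecke algebra of $\SO(V^\epsilon)$}\label{S:SO}

Let $I^\epsilon$ be the pointwise fixer in $\SO(V^\epsilon)$ of a chamber of its
building, and put $H^\epsilon=\HH(\SO(V^\epsilon),\mathbf 1_{I^\epsilon})$. The
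structure of this algebra is classical; see \cite[\S3]{IM} and \cite{Ti}, or the
summary in \cite{GS}. The double cosets of $I^\epsilon$ are indexed by $\Omega'$.
Their characteristic functions $U_w$ satisfy $U_w^*=U_{w^{-1}}$, and
$U_w=U_{r_{i_1}}\cdots U_{r_{i_l}}$ for each reduced word
$w=r_{i_1}\cdots r_{i_l}$. The algebra is presented by the braid relations of
$\Omega'$ together with
\[
  (U_{r_i}+1)(U_{r_i}-q_i)=0,\qquad q_0=q^{2\delta},\quad q_1=\dots=q_m=q.
\]
For $\epsilon=+$, the generator $U_{r_0}$ is the involution that induces the
symmetry of the affine Dynkin diagram. For $m=0$, the group $\SO(V^-)=I^-$ is
compact and $H^-=\C$. Both $\|U_w\|^2$ and the eigenvalue of $U_w$ on the trivial
representation equal the volume of the double coset, which is
\[
  q(w)=q_{i_1}\cdots q_{i_l}.
\]

\subsection{$\tau$-spherical Hecke algebra of $\Gt$}

Put $H_\psi^\epsilon=\HH(\Gt,\tau)$. For $w\in\Omega'$, let
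$T_w\in H_\psi^\epsilon$ be equal to $P\omega(g)|_\tau$ at $g\in\Kt w\Kt$, and to
$0$ elsewhere. It is immediate that $T_1=1$, that $T_w^*=T_{w^{-1}}$, and that
$\trc(T_w)=0$ for $w\ne1$.

\begin{Thm}\label{T:iso}
The linear map $U_w\mapsto T_w$ is an isomorphism of Hilbert algebras
$H^\epsilon\to H_\psi^\epsilon$. It matches the module of the trivial
representation with the module of $\omega_\psi^\epsilon$.
\end{Thm}

\begin{proof}
\emph{Norms.} For $w\in\Omega'$ we have $w\LL\cap\LL^\vee=w\LL\cap\LL$, since $w$
acts trivially on $W_\circ$ and $\LL\cap W'=\LL^\vee\cap W'$. The number
\[
  \tr\bigl(P\omega(w)P\omega(w)^{-1}\bigr)=\tr(PP_{w\LL})
\]
is the average of $F_P$ over $w\LL$. So \eqref{E:FP} gives
\begin{equation}\label{E:norm}
  \|T_w\|^2=\frac{[KwK:K]}{[w\LL:w\LL\cap\LL]}.
\end{equation}
In particular $T_w\ne0$. The denominator is $q$ for $w=r_0$, and is $1$ for the
other simple reflections. By Lemma \ref{L:cosets}(1), $\|T_{r_i}\|^2=q_i$.

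\emph{Basis.} Let $f\in H_\psi^\epsilon$ and $w\in\Omega_a$. The operator
$f(w)P\omega(w)^{-1}$ lies in $E_w^\epsilon$, by the equivariance of $f$, and it
determines $f$ on $\Kt w\Kt$. By Proposition \ref{P:intertwining}(1) and Lemma
\ref{L:cosets}, the $T_w$ with $w\in\Omega'$ form a basis of $H_\psi^\epsilon$.

\emph{A character.} By Proposition \ref{P:intertwining}(2), there is a character
$\chi$ of $H_\psi^\epsilon$ with $j\cdot f=\chi(f)j$. Take $f=T_w$ and compose with
$P$. As $\omega$ is unitary, we get
$\chi(T_w)\,\mathrm{id}_\tau=\int T_w(g)^*T_w(g)\,dg$. Taking traces yields
\begin{equation}\label{E:chi}
  \chi(T_w)=\|T_w\|^2.
\end{equation}

\emph{Relations.} By Lemma \ref{L:cosets}(3), $T_{r_i}^2=aT_{r_i}+b$ for some
scalars $a,b$. Applying $\trc$ gives $b=q_i$. Applying $\chi$ then gives $a=q_i-1$.
This is the quadratic relation.

For a reduced word $w=r_{i_1}\cdots r_{i_l}$, Lemma \ref{L:cosets}(2) shows that
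$T_{r_{i_1}}\cdots T_{r_{i_l}}=c_wT_w$ for some scalar $c_w$. Applying $\chi$ gives
\[
  q(w)=c_w\|T_w\|^2.
\]
So $c_w$ is positive and does not depend on the reduced word. The braid relations
follow, and $U_w\mapsto c_wT_w$ is an isomorphism of algebras. It respects $\trc$,
and it respects $*$ because the generators are self-adjoint. It therefore preserves
norms, so that $q(w)=c_w^2\|T_w\|^2$. Hence $c_w=1$ and $\chi(T_w)=q(w)$.
\end{proof}

\begin{Rmk}
The conventions of \cite{TW} differ from ours in two ways. First, the character
there has conductor $4\Ok$. Dividing the form by $4$ and doubling the basis vectors
turns the pairs $(\widetilde I,\tau_0)$ and $(\widetilde J,\tau_1^-)$ of \cite{TW}
into our $(\Kt,\tau)$. Second, the Hecke algebras there act on the left of
$(\pi\otimes\sigma^*)^J=\Hom_J(\sigma,\pi)$. One passes to that convention by
applying the anti-isomorphism $f(g)\mapsto{}^tf(g^{-1})$ on both groups. By
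\eqref{E:chi}, only one isomorphism can respect the double cosets and match the
trivial and Weil representations. So Theorem \ref{T:iso} recovers the isomorphism
of \cite{TW} itself.
\end{Rmk}

\section{Equivalence of categories}

We use the Bernstein decomposition \cite{Be}, which is valid for finite central
extensions; see also \cite{KS}. The category of smooth representations is the
product of its components, and the center of each component is an integral domain.
Suppose that one irreducible object of a component embeds in a representation
parabolically induced from an irreducible supercuspidal representation $\theta$ of
a Levi subgroup $\Mt$. Then every irreducible object embeds in one induced from an
unramified twist of $\theta$, along some parabolic subgroup with Levi factor $M$.

We also use the theorem of Borel and Casselman that $\pi\mapsto\pi^{I^\epsilon}$ is
an equivalence from $\Sc_0^\epsilon$ to the category of $H^\epsilon$-modules; see
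\cite{Bo,Ca,BK}. In particular, the only central idempotents of $H^\epsilon$ are
$0$ and $1$.

\subsection{Occurrence of $\tau$ in $\GG_\psi^\epsilon$}

Let $Z$ be the diagonal torus of $\Sp(W')$ and put $M=\Sp(W_\circ)\times Z$. Write
$S=S_\circ\otimes S(Y\cap W')$, where $S_\circ=S(Y\cap W_\circ)$. An element
$h\in\Mt$ with $Z$-component $(t_i)_{i>\delta}$ acts by
\[
  \omega(h)=\theta(h)\otimes D(h),\qquad
  D(h)\phi\bigl((y_i)\bigr)=\prod_i|t_i|^{1/2}\,\phi\bigl((t_iy_i)\bigr).
\]
Here $\theta$ is a unitary representation of $\Mt$ on $S_\circ$ that extends the
Weil representation of $W_\circ$, with $\widetilde Z$ acting by scalars. Its part
$\theta^\epsilon$ of parity $\epsilon$ is irreducible and supercuspidal. Indeed, it
is a character if $\delta=0$, and it extends the odd Weil representation of
$\widetilde{\SL}_2(k)$ if $\delta=1$.

Let $Q=MN$ be any parabolic subgroup with Levi factor $M$, and let $MN^-$ be its
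opposite. No root of $N$ takes an integer value on the open facet $C'$, so we have
the Iwahori factorization $K=(K\cap Q)(K\cap N^-)$; see \cite[\S3.1]{Ti}. The group
$Q$ stabilizes a Lagrangian $X_Q$ of $W'$ spanned by basis vectors. Let $Y_Q$ be
the span of the other basis vectors of $W'$.

Define $R:S\to S_\circ$ by setting $y_i=0$ for each $\e_i\in X_Q$ and integrating
over $y_i$ for each $\f_i\in X_Q$. By the formulas for $\rho$ and $D$, the map $R$
is invariant under $\rho(X_Q)$, and it intertwines $\omega|_{\Mt}$ with an
unramified twist of $\theta$. It is also $N$-invariant. When $X_Q\subseteq X$, this
holds because each root group of $N$ acts either by multiplications
$\psi(cy_iy_j)$ or by substitutions $y\mapsto y+cy_i\f_j$, with $i>\delta$. The
other cases follow on conjugating by partial Fourier transforms.

\begin{Lem}\label{L:occurs}
Every irreducible representation $\pi$ in $\GG_\psi^\epsilon$ contains $\tau$.
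\end{Lem}

\begin{proof}
For every $Q$, the map $R$ is non-zero on $\tau$: apply it to a non-zero pure
tensor in $\tau$ whose second factor is the characteristic function of
$\LL\cap Y\cap W'$. By Frobenius reciprocity, $\GG_\psi^\epsilon$ is therefore the
component attached to $(\Mt,\theta^\epsilon)$. So for some $Q$ there is an
$N$-invariant $\Mt$-map $l$ from $\pi$ onto an unramified twist of
$\theta^\epsilon$. Consider the sesquilinear form
\[
  B(\xi,\phi)=(l\xi,R\phi)\qquad(\xi\in\pi,\ \phi\in S).
\]
Under the diagonal action of $\Qt$ it is multiplied by a character that is trivial
on compact subgroups.

Choose $\xi\in\pi$ and $\phi\in\tau$ with $B(\xi,\phi)\ne0$. Take
$z\in\widetilde Z$ such that $z^{-1}(K\cap N^-)z$ and $z^{-1}(\LL\cap Y_Q)$ are
sufficiently small, and replace $\xi,\phi$ by $\pi(z)\xi,\omega(z)\phi$. By
smoothness, both vectors are now fixed by $K\cap N^-$, and $\phi$ is fixed by
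$\LL\cap Y_Q$. We still have $B(\xi,\phi)\neq0$, and $\phi$ is still of parity
$\epsilon$ and fixed by $\LL\cap W_\circ$.

It follows that $P\phi$ is the average of $\phi$ over $\LL\cap X_Q$, whence
$B(\xi,P\phi)=B(\xi,\phi)$. Since $P$ commutes with $K$, the vector $P\phi\in\tau$
is fixed by $K\cap N^-$. The Iwahori factorization now gives
\[
  \int_{\Kt}B\bigl(\pi(h)\xi,\omega(h)P\phi\bigr)\,dh=B(\xi,P\phi)\neq0.
\]
Thus there is a non-zero $\Kt$-invariant sesquilinear form on $\pi\times\tau$. As
$\tau$ is irreducible, it occurs in $\pi$.
\end{proof}

\subsection{Equivalence between $\GG_\psi^\epsilon$ and $\Sc_0^\epsilon$}

\begin{Thm}\label{T:main}
The functor $\pi\mapsto\Hom_{\Kt}(\tau,\pi)$ is an equivalence from
$\GG_\psi^\epsilon$ to the category of right $H_\psi^\epsilon$-modules. Hence the
isomorphism of Theorem \ref{T:iso} induces an equivalence
\[
  \GG_\psi^\epsilon\cong\Sc_0^\epsilon.
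\]
This equivalence takes $\omega_\psi^\epsilon$ to the trivial representation and
preserves temperedness and square-integrability. For the Haar measures with
$\vol(\Kt)=\dim\tau$ and $\vol(I^\epsilon)=1$, it also preserves Plancherel
measures and formal degrees.
\end{Thm}

\begin{proof}
The functor is represented by $\Pi=\ind_{\Kt}^{\Gt}\tau$, which is finitely
generated and projective. The projections of $\Pi$ onto its Bernstein components
are central idempotents of $\End(\Pi)=H_\psi^\epsilon\cong H^\epsilon$. So $\Pi$
lies in a single component. This component is $\GG_\psi^\epsilon$, because $\Pi$
maps onto $\omega_\psi^\epsilon$.

Every non-zero object of $\GG_\psi^\epsilon$ has an irreducible subquotient. By
Lemma \ref{L:occurs} and projectivity, it receives a non-zero map from $\Pi$. Thus
$\Pi$ is a finitely generated projective generator of $\GG_\psi^\epsilon$, and
$\Hom(\Pi,-)$ is an equivalence by Morita theory. The remaining assertions follow
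from Theorem \ref{T:iso} and Lemma \ref{L:transfer}.
\end{proof}

\begin{Rmk}
No step distinguishes between odd and even residual characteristic. The valuation
of $2$ affects the dimension of $\tau$, but this dimension cancels in
\eqref{E:norm}. It survives only in the normalization of the Haar measure.
\end{Rmk}

\end{document}
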